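# Speedups of odometers by choosing digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and McClendon proved that if a $\mathbb Z^d$-odometer is orbit equivalent to a $\mathbb Z$-odometer, then it has a speedup conjugate to that $\mathbb Z$-odometer, with jumps in any prescribed cone. We give a self-contained one-page proof in which the conjugacy is a digit expansion. A separate argument extends the theorem to free $\mathbb Z^k$-odometers as targets, as they conjectured.

## 1. Introduction

Let $\mathbb Z^d=G_0\supseteq G_1\supseteq\cdots$ be subgroups of finite index. The associated *odometer* is the compact group $X=\varprojlim \mathbb Z^d/G_n$, on which $\mathbb Z^d$ acts by translations $x\mapsto x+v$. It is free if and only if $\bigcap G_n=\{0\}$. Passing to a subsequence of the $G_n$ does not change it. A *level-$n$ cylinder* is a fibre of $X\to\mathbb Z^d/G_n$. Two actions are *orbit equivalent* if a homeomorphism carries the orbits of one onto the orbits of the other.

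A *speedup* of $X$ is an action of $\mathbb Z^k$ by homeomorphisms $S^vx=x+p(x,v)$, where $p:X\times\mathbb Z^k\to\mathbb Z^d$ is a cocycle:
$$p(x,v+v')=p(x,v)+p(S^vx,v').$$
It is a *$C$-speedup* if $p(x,e_i)\in C$ for all $x$ and all standard basis vectors $e_i$. For $k=1$, a $C$-speedup is just a homeomorphism $x\mapsto x+p(x)$ with $p:X\to C$, since summing along orbits gives the cocycle.

A *cone* $C$ is the set of integer points in a nonempty, open, convex, proper subset of $\mathbb R^d$ invariant under positive dilations. This includes the cones of [JM], which are bounded by $d$ hyperplanes. A cone is closed under addition, and
$$w\in C,\ b\in\mathbb Z^d\quad\Longrightarrow\quad b+Lw\in C\ \text{ for all large integers }L. \tag{1}$$
Taking $L$ divisible by the index, we see that a cone meets every coset of every finite-index subgroup.

**Theorem 1.** *Let $X=\varprojlim\mathbb Z^d/G_n$ be orbit equivalent to a $\mathbb Z$-odometer $Y$. Let $C\subseteq\mathbb Z^d$ be a cone or, more generally, any set that meets every coset of every $G_n$. Then $X$ has a $C$-speedup conjugate to $Y$, whose jump function $p$ has at most one discontinuity.*

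### Previous work

For cones, and without the last clause, this is the central theorem of Johnson and McClendon [JM, Theorem C]. They prove it for free odometers as their Theorem 4.3. Their proof follows the framework of Ash [A] for minimal $\mathbb Z$-actions. Ash and Ormes [AO] also characterize speedups of $\mathbb Z$-actions with at most one discontinuity.

The proof in [JM] builds two sequences of Kakutani–Rokhlin castles by a six-step induction with seven inductive hypotheses. Each stage exchanges parts of levels and repairs the partially defined speedup. A final argument shows that each point is affected only finitely often. I know of no other proof for $d\ge2$.

At the end of their Section 4, Johnson and McClendon conjecture that their Theorem 4.3 also holds for targets of higher rank. This is true.

**Theorem 2.** *Let a $\mathbb Z^d$-odometer $X$ be orbit equivalent to a free $\mathbb Z^k$-odometer $Y$. Then for every cone $C\subseteq\mathbb Z^d$, some $C$-speedup of $X$ is conjugate to $Y$.*

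Freeness of $Y$ cannot simply be dropped. If $X$ is free and $e_1+e_2$ acts trivially on $Y$, such a speedup would force $0\in C+C$.

### What is new

The main contribution is the proof of Theorem 1. It is entirely contained in Section 2 and quotes no result on speedups or orbit equivalence. We construct the conjugacy directly, so there are no castles, exchanges or repairs, and the speedup is automatically a homeomorphism. The extension to non-free odometers and general sets $C$, and the bound on discontinuities, come from the same argument.

Digit expansions are classical; see [DKLT] for their use in measurable orbit equivalence. Reserving one vector for one exceptional point is an idea taken from [JM]. The new step is the choice of digits satisfying (a)–(c) below.

Section 3 gives, for completeness, short proofs of the two results on bounded speedups highlighted in [JM]. Section 4 proves Theorem 2, which to my knowledge is new. Neither section is needed for Theorem 1.

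## 2. Proof of Theorem 1

Orbit equivalence enters only through the following standard observation.

**Lemma 3.** *Suppose $X=\varprojlim\mathbb Z^d/G_n$ and $Y=\varprojlim\mathbb Z^k/H_m$ are orbit equivalent. Then each index $N_n=[\mathbb Z^d:G_n]$ divides some index $M_m=[\mathbb Z^k:H_m]$, and conversely.*

*Proof.* Identify $Y$ with $X$ by the orbit equivalence. Each element of $\mathbb Z^k$ then acts by a bijection that is a translation of $X$ on each piece of a countable Borel partition. It therefore preserves the Haar probability measure of $X$. The level-$m$ cylinders of $Y$ are permuted transitively, so each has measure $1/M_m$.

A level-$n$ cylinder of $X$ has measure $1/N_n$. Being compact and open, it is a union of level-$m$ cylinders of $Y$ for some $m$. Hence $N_n\mid M_m$. The converse follows by symmetry. ∎

If $X$ is finite, any cyclic permutation of all its points proves the theorem. Otherwise, delete repetitions so that the $G_n$ decrease strictly, and put $t_n=[G_{n-1}:G_n]-1\ge1$. By Lemma 3, $Y\cong\varprojlim\mathbb Z/N_n\mathbb Z$. Writing its elements as $\sum a_nN_{n-1}$, we have
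$$Y=\prod_{n\ge1}\{0,1,\dots,t_n\},$$
and the action $a\mapsto a+1$ is addition with carry.

**Choosing the digits.** Fix $u\in C\setminus G_1$. For each $n\ge1$ we choose vectors $v_n(0)=0,\ v_n(1),\dots,v_n(t_n)$. With $s_0=0$ and $s_n=v_1(t_1)+\dots+v_n(t_n)$, they will satisfy:

- **(a)** $v_n(0),\dots,v_n(t_n)$ represent the cosets of $G_n$ in $G_{n-1}$;
- **(b)** $v_n(i)-v_n(i-1)-s_{n-1}\in C$ for $1\le i\le t_n$;
- **(c)** $u+s_n\in G_n\setminus G_{n+1}$.

Condition (c) holds for $n=0$. Assume it holds for $n-1$. Pick $g\in G_n\setminus G_{n+1}$ and put $v_n(t_n)=g-(u+s_{n-1})$, which gives (c) for $n$. This vector lies in $G_{n-1}\setminus G_n$, so together with $v_n(0)=0$ it extends to a list satisfying (a).

Adding elements of $G_{n+1}$ to these vectors affects neither (a) nor (c). Since $C$ meets every coset of $G_{n+1}$, we can adjust $v_n(1),\dots,v_n(t_n)$ in this way, one after another, to obtain (b).

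**The conjugacy.** Define
$$\Phi:Y\to X,\qquad \Phi(a)=\sum_{n\ge1}v_n(a_n).$$
All terms after the $n$th lie in $G_n$, so the series converges in $X$. By (a), the map $(a_1,\dots,a_n)\mapsto\Phi(a)\bmod G_n$ is a bijection onto $\mathbb Z^d/G_n$ for every $n$. Hence $\Phi$ is a homeomorphism, and
$$S(\Phi(a))=\Phi(a+1)$$
defines a homeomorphism $S$ of $X$ conjugate to $Y$.

**The jumps.** Let $t=(t_1,t_2,\dots)$. If $a\ne t$, let $n$ be the first index with $a_n<t_n$. Adding $1$ resets the earlier digits to $0$ and increases $a_n$ by $1$. Therefore
$$\Phi(a+1)-\Phi(a)=v_n(a_n+1)-v_n(a_n)-s_{n-1}.$$
This vector belongs to $C$ by (b), and it is locally constant on $Y\setminus\{t\}$. At the remaining point we have $t+1=0$, and (c) gives $\Phi(t)=\lim s_n=-u$ in $X$. So
$$\Phi(t+1)-\Phi(t)=u\in C.$$
Thus $S$ is a $C$-speedup whose jump function is continuous away from the point $-u$. ∎

## 3. Bounded speedups

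A speedup is *bounded* if each $p(\cdot,e_i)$ is bounded. Two $\mathbb Z^d$-actions are *isomorphic* if they are conjugate up to an automorphism of $\mathbb Z^d$. We write $\mathbb Z_2$ and $\mathbb Z_3$ for the $2$-adic and $3$-adic integers.

**Proposition 4** ([JM, Theorems 5.3 and 5.5]). *A minimal bounded speedup of a free odometer is an odometer. It need not be isomorphic to the original, even if both are free $\mathbb Z^2$-actions.*

The statement in [JM] also asserts that the speedup is always free. Jiao [J] showed that this is false and gave a short proof of the corrected statement. The first paragraph below is essentially the argument of [JM] and [J]. The example in the second paragraph avoids the cohomological classification used in [JM].

*Proof.* For each $i$, the closed sets $\{x:S^{e_i}x=x+v\}$ form a finite partition of $X$, so they are clopen. For large $n$, each $S^{e_i}$ is therefore a translation on every level-$n$ cylinder, and so permutes these cylinders. The resulting $\mathbb Z^k$-action is transitive by minimality. It is thus the action on $\mathbb Z^k/H_n$, where $H_n$ is the stabilizer of the cylinder containing $0$. Taking inverse limits gives the first assertion.

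For the second, let $X=\mathbb Z_3\times\mathbb Z_2$ and $S^{(a,b)}x=x+(a,a+5b)$. This action is free, and it is minimal because $\mathbb Z\times5\mathbb Z$ is dense in $X$. Call $v\in\mathbb Z^2$ *special* for an action if the maps given by $2^nv$, or those given by $3^nv$, tend pointwise to the identity. For the original action, $e_1$ and $e_2$ are special and generate $\mathbb Z^2$. For $S$, a special vector has $a=0$ or $a+5b=0$, so it lies in $5\mathbb Z\times\mathbb Z$. Hence the two actions are not isomorphic. ∎

**Remark.** The discontinuity in Theorem 1 cannot always be removed. Suppose a minimal $\mathbb Z$-speedup of $X=\mathbb Z_2\times\mathbb Z_2$ had a continuous jump function. As above, its first return map to $2^nX$ would be a single translation for large $n$. That translation would be minimal. This is impossible, because $2^nX/2^{n+1}X$ is not cyclic.

## 4. Proof of Theorem 2

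In higher rank, carries occur along hypersurfaces. We position these so that each step involves only boundedly many carries. The method, separating parallel faces from the largest scale downwards, adapts the orthogonal marker construction of Gao and Jackson [GJ]. We must also preserve monotonicity, which is what puts the jumps in $C$.

### 4.1. Monotone rounding maps

Fix a linear form $\lambda$ on $\mathbb R^k$ with positive, rationally independent coefficients. Order $\mathbb Z^k$ totally by the value of $\lambda$. For $j\ge1$ put
$$K_j=\{x\in\mathbb R^k: x_i+(j-1)\lambda(x)\ge0\text{ for }i=1,\dots,k\}.$$
Thus $K_1$ is the nonnegative orthant. Summing the inequalities with weights $\lambda(e_i)$ shows that $\lambda\ge0$ on $K_j$. If $x\in K_j$ and $\lambda(x)=0$, then all $x_i\ge0$, so $x=0$. Hence $\lambda>0$ on $K_j\setminus\{0\}$, and this set lies in the interior of $K_{j+1}$.

For a finite-index subgroup $H\le\mathbb Z^k$, an *$H$-map* is a function $\varphi:\mathbb R^k\to H$ with $\varphi(x+h)=\varphi(x)+h$ for all $h\in H$. It is *$K$-monotone* if $\varphi(x)\le\varphi(y)$ whenever $y-x\in K$. A family of maps has *multiplicity at most $b$ at scale $r$* if at most $b$ of its members are nonconstant on any closed Euclidean ball $B(x,r)$.

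**Lemma 5.** *For every $j\ge1$ and $r>0$ there is $R=R(j,r)$ with the following property. Let $H_j\supseteq\dots\supseteq H_N$ be finite-index subgroups of $\mathbb Z^k$ with no nonzero vector shorter than $R$. Let $\varphi_n$, for $j\le n\le N$, be $K_{j+1}$-monotone $H_n$-maps with multiplicity at most $k+1$ at scale $R$.*

*Then there are $K_j$-monotone $H_n$-maps $\psi_n$ with multiplicity at most $k$ at scale $r$. Moreover, $\psi_n$ depends only on the given groups and maps with indices at most $n$.*

*Proof.* **Constants.** Write $K=K_j=\{\alpha_1\ge0,\dots,\alpha_k\ge0\}$, with linear forms $\alpha_i$ of norm $1$. Choose a unit vector $e$ in the interior of $K$, and a vector $w$ with $B(w,2)\subseteq K$. By compactness, there is $\varepsilon\in(0,1]$ with $B(v,\varepsilon|v|)\subseteq K_{j+1}$ for all $v\in K$. Put
$$D=\frac{|w|+2}{\varepsilon},\qquad A=2D+4,\qquad s=(k+1)(2A+1)^k\sum_{i=1}^k\frac{6r}{\alpha_i(e)},\qquad R=As.$$
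In particular, $r\le s\le R$.

**Markers.** Fix a maximal $H_j$-periodic set $Z\subseteq\mathbb R^k$ whose distinct points are at distance at least $s$. Every point of $\mathbb R^k$ is within $s$ of $Z$, since otherwise its $H_j$-orbit could be added. By comparing volumes, a ball of radius $R$ contains at most $(2A+1)^k$ points of $Z$.

For $n=j,\dots,N$ in turn, we move each $z\in Z$ to a point $z_n$. Call $(m,y)$ a *rival* of $(n,z)$ if $j\le m<n$, $y\in Z\cap B(z,R)$, and $\varphi_m$ is nonconstant on $B(z,R)$. There are at most $(k+1)(2A+1)^k$ rivals. Set $z_n=z+\tau e$, where $\tau\ge0$ is least such that
$$|\alpha_i(z_n-y_m)|\ge3r\quad\text{for every $i$ and every rival $(m,y)$.} \tag{2}$$
Each of these conditions excludes an open interval of values of $\tau$, of length $6r/\alpha_i(e)$. Hence $|z_n-z|\le s$. Since $H_n\subseteq H_m$ for $m<n$, induction on $n$ gives $(z+h)_n=z_n+h$ for $h\in H_n$.

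**The new maps.** Define
$$\psi_n(x)=\max\{\varphi_n(z_n):z\in Z,\ x-z_n\in K\}. \tag{3}$$
We claim that the maximum exists and is attained with $|x-z_n|\le Ds$.

Every ball of radius $2s$ contains one of the moved points. So there is $y\in Z$ with $x-y_n\in B(sw,2s)\subseteq K$, and then $|x-y_n|\le\varepsilon Ds$. If $x-z_n\in K$ and $|x-z_n|>Ds$, then
$$y_n-z_n=(x-z_n)-(x-y_n)\in K_{j+1},$$
so $\varphi_n(z_n)\le\varphi_n(y_n)$. Only finitely many $z$ satisfy $|x-z_n|\le Ds$, and the claim follows. By (3), $\psi_n$ is a $K$-monotone $H_n$-map with the stated dependence on the data.

**Multiplicity.** Suppose $\psi_n$ is nonconstant on $B=B(x,r)$. By the claim, $\varphi_n$ is nonconstant on $B(x,(D+1)s)$. Also, throughout $B$ the maximum in (3) may be restricted to $z\in Z\cap B(x,(D+2)s)$. For one such $z$, the condition $x'-z_n\in K$ must hold for some but not all $x'\in B$. Therefore
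$$|\alpha_i(x-z_n)|\le r\quad\text{for some }i.$$

If more than $k$ of the new maps were nonconstant on $B$, two indices $m<n$ would yield the same $i$, with points $y$ and $z$ respectively. Then $|y-z|\le R$ and $B(x,(D+1)s)\subseteq B(z,R)$, so $(m,y)$ is a rival of $(n,z)$. But $|\alpha_i(z_n-y_m)|\le2r$, contradicting (2). ∎

**Lemma 6.** *Let $Y=\varprojlim\mathbb Z^k/H_n$ be free. After passing to a subsequence of the $H_n$, there are $K_1$-monotone $H_n$-maps $\varphi_n$, $n\ge1$, with multiplicity at most $k$ at scale $1$.*

*Proof.* Put $r_1=1$ and $r_{j+1}=R(j,r_j)$. By freeness, we can pass to a subsequence in which $H_j$ has no nonzero vector shorter than $r_{j+1}$, for every $j\ge1$.

Fix $N$, start with the empty family, and run through $j=N,N-1,\dots,1$. Before stage $j$ we have $K_{j+1}$-monotone maps indexed by $j+1,\dots,N$, with multiplicity at most $k$ at scale $r_{j+1}$. Adjoin, with index $j$, the $K_{j+1}$-monotone $H_j$-map
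$$x\longmapsto\max\{h\in H_j:x-h\in K_{j+1}\}.$$
This maximum exists because $K_{j+1}$ contains arbitrarily large balls and each set $K_{j+1}\cap\{\lambda\le c\}$ is bounded. Then apply Lemma 5.

After stage $1$ we have the required maps for $1\le n\le N$. By the last assertion of Lemma 5, the map with index $n$ is the same for all $N\ge n$. This gives the infinite family. ∎

### 4.2. The speedup

Take $H_n$ and $\varphi_n$ from Lemma 6, and restrict the maps to $\mathbb Z^k$. Put $H_0=\mathbb Z^k$, $\varphi_0=\mathrm{id}$ and $M_n=[\mathbb Z^k:H_n]$.

**Matching the indices.** We first arrange that $[\mathbb Z^d:G_n]=M_n$. The profinite abelian group $X$ is the product of its Sylow subgroups $X_\ell$, over primes $\ell$. Each $X_\ell$ has a finite or infinite chain of open subgroups $X_\ell=U_{\ell,0}\supset U_{\ell,1}\supset\cdots$, with successive indices $\ell$ and trivial intersection. By Lemma 3, this chain has length $\sup_n\operatorname{ord}_\ell M_n$.

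Thus the subgroups $U_n=\prod_\ell U_{\ell,\operatorname{ord}_\ell M_n}$ are open and decreasing, have index $M_n$, and have trivial intersection. Let $G_n$ be the preimage of $U_n$ in $\mathbb Z^d$. Since $\mathbb Z^d$ has dense image in $X$, we get $\mathbb Z^d/G_n=X/U_n$ and $X=\varprojlim\mathbb Z^d/G_n$.

**The digits.** For each $n\ge0$, choose a function $\delta_n:H_n\to G_n$ that is constant on cosets of $H_{n+1}$ and induces a bijection $H_n/H_{n+1}\to G_n/G_{n+1}$. We will choose homomorphisms $\theta_n:\mathbb Z^k\to G_n$, starting with $\theta_0=0$, and set
$$g_n=(\delta_n+\theta_{n+1}-\theta_n)\circ\varphi_n:\mathbb Z^k\to G_n,\qquad c_n(x,v)=g_n(x+v)-g_n(x).$$
For $h\in H_{n+1}$ we have
$$g_n(x+h)-g_n(x)=\theta_{n+1}(h)-\theta_n(h). \tag{4}$$
So $c_n(x,v)$ depends only on $v$ and $x\bmod H_{n+1}$. It therefore defines a cocycle $c_n:Y\times\mathbb Z^k\to G_n$.

Given $\theta_n$, choose $\theta_{n+1}$ as follows. The differences $\varphi_n(x+e_i)-\varphi_n(x)$ form a finite set, and $\lambda$ is positive on its nonzero elements. By rational approximation, some homomorphism $\rho:\mathbb Z^k\to\mathbb Z$ is also positive on them. Take $w\in C\cap G_{n+1}$ and put $\theta_{n+1}(v)=L\rho(v)w$. Since $\delta_n$ has finite range, (1) shows that for large $L$,
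$$\begin{cases}c_n(x,e_i)=0&\text{if }\varphi_n(x+e_i)=\varphi_n(x),\\ c_n(x,e_i)\in C&\text{otherwise.}\end{cases} \tag{5}$$

**The conjugacy.** Put $f_n=g_0+\dots+g_{n-1}$, with $f_0=0$. For $h\in H_n$, the identities (4) telescope to
$$f_n(x+h)-f_n(x)=\theta_n(h)\in G_n.$$
So $f_n$ induces a map $\mathbb Z^k/H_n\to\mathbb Z^d/G_n$. These maps are compatible because $g_n$ takes values in $G_n$. For $h\in H_n$ we also have
$$f_{n+1}(x+h)-f_{n+1}(x)\equiv\delta_n(\varphi_n(x)+h)-\delta_n(\varphi_n(x))\pmod{G_{n+1}},$$
and the right side lies in $G_{n+1}$ only if $h\in H_{n+1}$. By induction, all the induced maps are injective. They are bijective because the indices match. Their inverse limit is a homeomorphism $\Phi:Y\to X$ satisfying
$$\Phi(y+v)-\Phi(y)=\sum_{n\ge0}c_n(y,v)\quad\text{in }X. \tag{6}$$

**The jumps.** Fix $y\in Y$ and $i$. Any finitely many terms $c_n(y,e_i)$ agree with the terms $c_n(x,e_i)$ for a single $x\in\mathbb Z^k$. By (5) and Lemma 6, at most $k$ terms with $n\ge1$ are nonzero, and these belong to $C$. The term with $n=0$ always belongs to $C$, since $\varphi_0=\mathrm{id}$.

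By the cocycle identity, the sum in (6) has finitely many nonzero terms for every $v$. It therefore defines a cocycle $P:Y\times\mathbb Z^k\to\mathbb Z^d$. Since $C$ is closed under addition, $P(y,e_i)\in C$. Hence
$$S^vx=\Phi(\Phi^{-1}x+v)=x+P(\Phi^{-1}x,v)$$
is a $C$-speedup of $X$ conjugate to $Y$. ∎
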